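# The Multi-way Relay Channel with Unrestricted Encoders

Claude

*Autonomous unpublished manuscript*

### Abstract

The symmetric Gaussian multi-way relay channel (mRC) is studied when the users may adapt their inputs to everything they have received. For one pair of users with signal-to-noise ratio (SNR) $P$ on all links, the exchange capacity is known to lie between the lattice rate $\log(\frac12+P)$ and the cut-set bound $\log(1+P)$, which differ by about $1/(2P)$ nats. It is shown that the lattice rate is the correct one at high SNR: for $P\ge 20$, no interactive code exceeds it by more than $18/P^2$ nats. The cut-set bound is also shown to be loose at every $P>0$. With two or more pairs and a strong relay, in contrast, interaction gives a gain that does not vanish with the SNR. An interactive scheme is presented that exceeds the known upper bound for restricted encoders. Together with a new upper bound, it determines the high-SNR exchange capacity of this regime to within $1/7$ bit for any number of pairs.

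## I. INTRODUCTION

A terminal that exchanges data through a full-duplex relay listens while it transmits. The downlink is therefore also a feedback link, and the users can correlate their inputs with each other and with the past noise at the relay. The mRC of Gündüz, Yener, Goldsmith and Poor [1] describes such an exchange within $L$ clusters of $K$ users each. Their converse assumes *restricted encoders*, which ignore the received signals. In this paper we ask what is possible without this assumption.

We begin with the two-way relay channel (TRC), which is the case $L=1$, $K=2$. When all terminals have power $P$, lattice codes achieve the total rate $\log(\frac12+P)$, while the cut-set bound is $\log(1+P)$. We show that the exchange capacity with unrestricted encoders is

$$\log\left(\tfrac12+P\right)+O(1/P^2).$$

Hence the missing one half is a property of the channel, and interaction does not recover it. We also show that the cut-set bound is not achievable at any $P>0$.

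The converse rests on two observations. A relay that operates near the downlink capacity can forward very little of its own noise, so this noise can be replaced by an independent copy at a small cost. Moreover, a relay that lets each user decode the other must learn something about the individual messages, much as the real sum of two lattice codewords reveals a carry. We measure this information with two auxiliary receivers that are conditioned causally on the feedback. The inputs are never assumed to be independent.

We then turn to $L\ge2$ pairs with a strong relay. Here interaction multiplies the effective power by at least $4L/(3L+1)$, so the upper bound of [1] does not extend to unrestricted encoders. We show that this factor cannot exceed $4(L/(L+1))^{L+1}<4/e$ at high SNR.

The lattice rate for the TRC is due to [2] and [3]; the latter allows unrestricted encoders and leaves the capacity open. The same rate appears in compute-and-forward [4], and non-Gaussian inputs improve on it at low SNR [5]. We know of no earlier upper bound below the cut-set bound for this channel. Such bounds exist for one-way relay networks without feedback [6]–[8]. We borrow from that literature the use of auxiliary receivers [7], [9], and the coupling of noise through Talagrand's inequality [10], [11].

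The value of adaptation in two-way networks is studied in [12] and [13]. Our upper bound for several clusters is a dependence balance argument in the sense of Hekstra and Willems [14]; see also [15], [16]. Our scheme takes from Ozarow [17] and Kramer [18] the ideas of correlating the inputs through feedback and of Fourier modulation.

Logarithms are natural, and $C(x)\triangleq\frac12\log(1+x)$. A sequence written without a time index has length $n$. We write $\gamma_\nu$ for the law of independent $\mathcal N(0,\nu)$ variables, and

$$D(A\|\gamma_\nu\,|\,F)\triangleq E\,D(P_{A|F}\|\gamma_\nu).$$

By convexity, this quantity can only increase when $F$ is enlarged. The symbols $N,N_1,N_2$ denote standard Gaussian noises, drawn independently of the other variables at each use.

Section II describes the model. Section III develops the upper bound for two users, and Section IV evaluates it. Networks with several clusters are treated in Section V, and Section VI concludes the paper.

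## II. SYSTEM MODEL

User $i$ of cluster $j$ has a message $W_{ji}$ of rate $R$, and wants the other messages of its cluster. The messages are independent and uniform. At time $t$ the relay and the users receive, respectively,

$$Y_t=\sum_{j=1}^L\sum_{i=1}^K X_{ji,t}+Z_t,\qquad Y_{ji,t}=X_{r,t}+Z_{ji,t},$$

where all noises are independent and standard Gaussian. The relay input $X_{r,t}$ is a function of $Y^{t-1}$. The encoders are unrestricted, that is, $X_{ji,t}$ is any function of $(W_{ji},Y_{ji}^{t-1})$. The power constraints are $E\|X_{ji}\|^2\le nP$ and $E\|X_r\|^2\le nP_r$. Each user decodes from $(W_{ji},Y_{ji})$.

*Definition 1:* The *exchange capacity* $C_{sym}^{L,K}$ is the supremum of $LKR$ over the rates $R$ for which the average error probability can be made to vanish as $n\to\infty$.

With restricted encoders and $K=2$, the total rate is at most [1]

$$R_{UB}^{L,2}=\log\left(1+\min\{LP,P_r\}\right).\tag{1}$$

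For $L=1$ this is the cut-set bound, which also holds for unrestricted encoders. For $P\ge\frac12$, lattice codes give [2], [3]

$$C_{sym}^{1,2}\ge\min\left\{\log(\tfrac12+P),\ \log(1+P_r)\right\}.\tag{2}$$

We use the following facts about random vectors $A$ and $\Theta$ with finite second moments.

**F1** (Talagrand's inequality [19], applied for each value of $F$). One can construct $A^*\sim\gamma_\nu$, independent of $F$, such that $E\|A-A^*\|^2\le2\nu D(A\|\gamma_\nu|F)$.

**F2** (The entropy power inequality in Lieb's form [20]). For $0\le\lambda\le1$,

$$D(\sqrt\lambda A+\sqrt{1-\lambda}\,N\|\gamma_1|F)\le\lambda D(A\|\gamma_1|F).$$

**F3** (Concavity in the matrix SNR [21], [22]). If $A$ takes finitely many values, then $I(A;HA+N)$ depends on the matrix $H$ only through $H^{\mathsf T}H$, and is a concave function of $H^{\mathsf T}H$. Its second derivative in a symmetric direction $B$ is $-\frac12E\,\mathrm{tr}(\Phi B\Phi B)\le0$, where $\Phi$ is the posterior covariance of $A$.

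**F4.** For any dependence among $A$, $\Theta$ and $F$,

$$D(A+\Theta+\sigma N\|\gamma_{\nu+\sigma^2}|F)\le D(A\|\gamma_\nu|F)+\frac{E\|\Theta\|^2}{2\sigma^2}.$$

To see this, compare the pair $(A,A+\Theta+\sigma N)$ with $(A^\circ,A^\circ+\sigma N)$, where $A^\circ\sim\gamma_\nu$, and use the chain rule, convexity and data processing. The case $A=0$, $\nu=0$ is allowed.

## III. THE UPPER BOUND FOR TWO USERS

In this section $L=1$ and $K=2$, and the cluster index is dropped. Fix a code with error probability $P_e$, and let $\epsilon_n=RP_e+(\log2)/n$ be the term in Fano's inequality. Define

$$W=(W_1,W_2),\quad U_t=(Y_{1,t},Y_{2,t}),\quad S=X_1+X_2,\quad T=X_1-X_2.$$

Note that $X_{i,t}$ is a function of $(W_i,U^{t-1})$. The second moments of the inputs are described by

$$p_i=\tfrac1nE\|X_i\|^2,\qquad u=\tfrac12(p_1+p_2)-P\le0,\qquad\kappa=\tfrac1nE\langle X_1,X_2\rangle.$$

### A. Forwarded Noise

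The rate at which the relay noise reaches the users is $\xi\triangleq\frac1nI(Z;U|W)$.

*Lemma 1:* We have $\xi\le\log(1+P_r)-2R+2\epsilon_n$. Furthermore, there is a sequence $\tilde Z\sim\gamma_1$, independent of $(W,U)$, with $E\|\tilde Z-Z\|^2\le2n\xi$.

*Proof:* The variables $(W,U^{t-1},Z)$ determine $X_{r,t}$ and are independent of the downlink noises at time $t$. Hence

$$n\xi=\sum_t\left[h(U_t|W,U^{t-1})-\log2\pi e\right]\le\sum_{i=1}^2\left[h(Y_i|W)-\tfrac n2\log2\pi e\right].$$

By the relay power constraint and Fano's inequality,

$$h(Y_1|W)=h(Y_1|W_1)-I(W_2;Y_1|W_1)\le\tfrac n2\log2\pi e(1+P_r)-n(R-\epsilon_n),$$

and similarly for $Y_2$. This proves the first claim. Since $Z\sim\gamma_1$ is independent of $W$, we have $D(Z\|\gamma_1|W,U)=n\xi$, and F1 gives the second claim. ∎

### B. Distance from White Gaussian Noise

For a sequence $G$ and side information $J$, which may be absent, define the *deficiency*

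$$\Delta_\nu(G|J)\triangleq\frac1n\sum_tD(G_t\|\gamma_\nu\,|\,G^{t-1},U^{t-1},J)\ge0.$$

Expanding the divergence gives

$$\frac1n\sum_th(G_t|G^{t-1},U^{t-1},J)=\frac12\log2\pi e\nu+\frac{\frac1nE\|G\|^2-\nu}{2\nu}-\Delta_\nu(G|J).\tag{3}$$

We need the quantities

$$\Delta_Y=\Delta_{1+2P}(Y),\qquad\delta_1(v)=\Delta_{P+v}(X_1+\sqrt vN\,|\,W_2),$$

the quantity $\delta_2(v)$ obtained by exchanging the users, and $\delta=(\delta_1+\delta_2)/2$. We also need

$$\theta(g)=\tfrac1nD(T_g\|\gamma_{1+g}\,|\,Y,U),\qquad\text{where }T_g=\sqrt{g/(2P)}\;T+N.$$

Given $(Y^t,U^{t-1})$, the pair $U_t$ is independent of $W$. The chain rule and (3) therefore give

$$\tfrac1nI(W;Y,U)=C(2P)+\frac{u+\kappa}{1+2P}-\Delta_Y,\tag{4}$$

$$\tfrac1nI(W_1;Y,U|W_2)=C(P)-\frac{P-p_1}{2(1+P)}-\Delta_{1+P}(Y-X_2|W_2).\tag{5}$$

*Lemma 2:* We have $\theta(1)\ge2\theta(1/3)$ and $\delta_i(v)\ge\kappa^2/(2P(P+v))$.

*Proof:* The normalized sequence $T_g/\sqrt{1+g}$ contains $T/\sqrt{2P}$ with squared coefficient $g/(1+g)$. This is $1/2$ for $g=1$ and $1/4$ for $g=1/3$, so the first claim is F2 with $\lambda=1/2$.

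Let $m_t$ be the mean of $X_{1,t}$ under the conditioning in $\delta_1(v)$. A law with mean $m$ has divergence at least $m^2/(2\nu)$ from $\gamma_\nu$. Hence $\frac1n\sum_tEm_t^2\le2(P+v)\delta_1(v)$. The conditioning determines $X_{2,t}$, so $\kappa=\frac1n\sum_tE[m_tX_{2,t}]$. The Cauchy–Schwarz inequality gives the second claim for $i=1$, and $i=2$ is symmetric. ∎

The next lemma transfers Gaussianity from the true channel output to another sequence, in spite of the feedback.

*Lemma 3:* Let $(J,G,\nu_0)$ be either $(\emptyset,Y,1+2P)$ or $(W_2,Y-X_2,1+P)$. For any jointly distributed sequence $G'$, any real $b$ and any $\nu_1>0$,

$$\Delta_{b^2\nu_0+\nu_1}(G'|J)\le\Delta_{\nu_0}(G|J)+\tfrac1nD(G'-bG\|\gamma_{\nu_1}\,|\,J,G,U).$$

*Proof:* Define a law $Q$ on $(J,G,U,G')$ as follows. Draw $J$ from its true law. At time $t$, draw $G_t\sim\gamma_{\nu_0}$ independently of the past, which determines $Y_t$, and generate $U_t$ from $Y^{t-1}$ by the actual relay encoder and downlink. Finally set $G'=bG+\sqrt{\nu_1}N$.

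The true law uses the same kernels for $J$ and $U_t$. By the chain rule, its divergence from $Q$ is $n$ times the right side of the claim. Under $Q$, the variable $G'_t$ has law $\gamma_{b^2\nu_0+\nu_1}$ and is independent of $(J,G'^{\,t-1},U^{t-1})$. Hence the divergence between the marginals on $(J,G',U)$ is at least $n$ times the left side. ∎

### C. Auxiliary Receivers

Fix $a>1$, put $b=(a+1)/2$ and $c=(a-1)/2$, and fix $\sigma>b$. Consider two auxiliary receivers, whose outputs are not fed back:

$$V_1=aX_1+X_2+\sigma N=bS+cT+\sigma N,$$

$$V_2=X_1+aX_2+\sigma N=bS-cT+\sigma N.$$

Let

$$\nu=(a^2+1)P+\sigma^2,\qquad g=\frac{2Pc^2}{\sigma^2},\qquad\Delta_V=\frac{\Delta_\nu(V_1)+\Delta_\nu(V_2)}2.$$

*Proposition 1:* Every code satisfies

$$R-\epsilon_n\le\rho(a,\sigma)+\Lambda+\frac{b^2\xi}{\sigma^2-b^2}+\Delta_V-\Delta_Y-\theta(g)-\delta(\sigma^2),\tag{6}$$

where

$$\rho(a,\sigma)=C(2P)+C(g)-C\left(\frac{a^2P}{P+\sigma^2}\right),$$

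$$\Lambda=\frac{u+\kappa}{1+2P}+\frac{g(u-\kappa)}{2P(1+g)}-\frac{(a^2+1)u+2a\kappa}{2\nu}+\frac u{2(P+\sigma^2)}.$$

*Proof:* By Fano's inequality,

$$n(R-\epsilon_n)\le I(W_2;U,V_1|W_1)=I(W;U)+I(W;V_1|U)-I(W_1;U,V_1).\tag{7}$$

The same holds with the users exchanged and $V_2$ in place of $V_1$. We bound the average of these two inequalities.

For the last term, the chain rule gives

$$I(W_1;U,V_1)\ge\sum_t\left[h(V_{1,t}|V_1^{t-1},U^{t-1})-h(V_{1,t}|V_1^{t-1},U^{t-1},W_1)\right].$$

In the second entropy $X_1^t$ is known, so $V_1$ may be replaced by $X_2+\sigma N$. Applying (3) to both entropies and averaging over the users yields

$$\frac1{2n}\sum_{i=1}^2I(W_i;U,V_i)\ge C\left(\frac{a^2P}{P+\sigma^2}\right)+\frac{(a^2+1)u+2a\kappa}{2\nu}-\frac u{2(P+\sigma^2)}-\Delta_V+\delta(\sigma^2).\tag{8}$$

For the middle term, condition on $U$. Then $(S,T)$ is a function of $W$, and $V_1,V_2$ are linear Gaussian observations of it with matrix SNRs

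$$\frac1{\sigma^2}\begin{pmatrix}b^2&\pm bc\\ \pm bc&c^2\end{pmatrix}\otimes I_n.$$

The average of these two matrices is diagonal. It is the matrix SNR of the pair $(\tilde S,T_g)$, where

$$\tilde S=S+\tilde Z+\tau N_1,\qquad\tau^2=\sigma^2/b^2-1,$$

because $\tilde Z+\tau N_1$ is white Gaussian noise independent of $(W,U)$. By F3,

$$\begin{aligned}\tfrac12\sum_iI(W;V_i|U)&\le I(W;\tilde S,T_g|U)\\&\le I(W;Y|U)+I(W;\tilde S|Y,U)+I(W;T_g|\tilde S,Y,U).\end{aligned}\tag{9}$$

Since $\tilde S-Y=\tilde Z-Z+\tau N_1$, Lemma 1 gives

$$I(W;\tilde S|Y,U)\le h(\tilde S-Y)-h(\tau N_1)\le nC(2\xi/\tau^2)\le n\xi/\tau^2.\tag{10}$$

Finally,

$$I(W;T_g|\tilde S,Y,U)\le h(T_g|Y,U)-h(N)=n\left[C(g)+\frac{g(u-\kappa)}{2P(1+g)}-\theta(g)\right].\tag{11}$$

Substituting (8)–(11) into the average of (7), and using (4) for $I(W;U)+I(W;Y|U)$, gives (6). ∎

*Remark 1:* For independent Gaussian inputs, the choice $a=1+\sigma^2/P$ makes $X_1-V_1-S$ a Markov chain. The auxiliary receiver then measures exactly $I(X_1;S)=\frac12\log2$, which is the carry. Accordingly, $\rho$ becomes $C(2P)-\frac12\log2=\frac12\log(\frac12+P)$.

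### D. Deficiency of the Auxiliary Receivers

The only deficiency that enters (6) with a positive sign is $\Delta_V$. We bound it in three ways.

*Proposition 2:* The following bounds hold.

(a) If $\sigma^2=b^2+\sigma_1^2+\sigma_2^2$ with $\sigma_1,\sigma_2>0$, then

$$\Delta_V\le\Delta_Y+\theta(2Pc^2/\sigma_1^2)+b^2\xi/\sigma_2^2.$$

(b) $\Delta_V\le2\delta\left(\sigma^2/(1+a^2)\right)$.

(c) If $v=\sigma^2/a^2$ satisfies $a^2v\le P+v$, then

$$\Delta_V\le\left(1+\frac{P+v}{(a^2-1)v}\right)\delta(v).$$

*Proof:* We treat $V_1$, and the claims follow by averaging with the symmetric bounds for $V_2$. The deficiency depends only on the joint law of $(U,V_1)$. We may therefore realize the noise in $V_1$ in any way that leaves it white, Gaussian and independent of $(W,U)$.

(a) Realize this noise as $b\tilde Z+\sigma_1N_1+\sigma_2N_2$. Then

$$V_1-bY=(cT+\sigma_1N_1)+b(\tilde Z-Z)+\sigma_2N_2.$$

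Apply Lemma 3 with $G=Y$ and $\nu_1=2Pc^2+\sigma_1^2+\sigma_2^2$, noting that $b^2(1+2P)+\nu_1=\nu$. By F4 and Lemma 1, the last term in Lemma 3 is at most $\theta(2Pc^2/\sigma_1^2)+b^2\xi/\sigma_2^2$.

(b) Let $v=\sigma^2/(1+a^2)$ and $G_i=X_i+\sqrt vN_i$, and realize $V_1=aG_1+G_2$. Put $F_t=(G_1^{t-1},G_2^{t-1},U^{t-1})$. Data processing and the chain rule give

$$n\Delta_\nu(V_1)\le\sum_t\left[D(G_{1,t}\|\gamma_{P+v}|F_t)+D(G_{2,t}\|\gamma_{P+v}|F_t,G_{1,t})\right].$$

The sequence $G_2^{t-1}$ is a function of $(W_2,U^{t-1},N_2)$, and $N_2$ is independent of $(W,U,G_1)$. Enlarging the conditioning thus bounds the first sum by $n\delta_1(v)$. Likewise $G_1^t$ is a function of $(W_1,U^{t-1},N_1)$, which bounds the second sum by $n\delta_2(v)$.

(c) Let $G=X_2+\sqrt vN_2$ and $\tau^2=v(1-a^{-2})$, and realize

$$V_1/a=X_1+G/a+\tau N_1.$$

Put $F_t=(V_1^{t-1},U^{t-1})$ and $d_t=D(G_t\|\gamma_{P+v}|F_t,X_{1,t})$. Since $(F_t,X_{1,t})$ is a function of $(W_1,G^{t-1},U^{t-1},N_1)$, we have $\sum_td_t\le n\delta_2(v)$.

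By F1 there is $G_t^*\sim\gamma_{P+v}$, independent of $(F_t,X_{1,t})$, with $E(G_t-G_t^*)^2\le2(P+v)d_t$. Its construction does not involve $N_{1,t}$. Then F4 gives

$$D(V_{1,t}\|\gamma_\nu|F_t)\le D\left(X_{1,t}+G_t^*/a\,\big\|\,\gamma_{P+(P+v)/a^2}\,\big|\,F_t\right)+\frac{(P+v)d_t}{(a^2-1)v}.$$

Write $V_1/a=X_1+X_2/a+\sqrt vN$, where $N$ is now the normalized total noise. The variance of $G_t^*/a$ is at least $v$ by assumption. By data processing, the first term on the right is at most $D(X_{1,t}+\sqrt vN_t\|\gamma_{P+v}|F_t)$. Finally, $F_t$ is a function of $(W_2,(X_1+\sqrt vN)^{t-1},U^{t-1})$, so these terms sum to at most $n\delta_1(v)$. ∎

## IV. EXCHANGE CAPACITY OF THE TWO-WAY RELAY CHANNEL

We now apply Proposition 1 at two noise levels, chosen so that the unknown deficiencies cancel.

*Theorem 1:* For $P\ge20$ and any $P_r$, the TRC with unrestricted encoders satisfies

$$C_{sym}^{1,2}\le\frac{P\log(\frac12+P)+34\log(1+P_r)+\frac9{16P}}{P+34}.\tag{12}$$

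In particular, if $P_r=P\ge20$, then

$$\log\left(\tfrac12+P\right)\le C_{sym}^{1,2}\le\log\left(\tfrac12+P\right)+\frac{18}{P^2}.\tag{13}$$

*Proof:* Given $g>0$, choose $a=1+2g$ and $\sigma^2=2Pg$. Then $b=1+g$, $c=g$ and $\nu=2P(1+g)(1+2g)$, and the parameter $g$ agrees with that of Proposition 1. Direct substitution gives

$$\rho=\frac12\log\left(\tfrac12+P\right),\qquad\Lambda=\frac u{1+2P}-\frac\kappa{2P(1+2P)}\le\frac{|\kappa|}{4P^2}.$$

Define

$$\eta=R-\epsilon_n-\frac12\log\left(\tfrac12+P\right)-\frac{|\kappa|}{4P^2}.$$

First take $g=1/10$, so that $\sigma^2=P/5$ and $b^2=1.21$. Use Proposition 2(a) with $\sigma_1^2=0.06P$ and $\sigma_2^2=0.14P-1.21$. Then (6) gives

$$\eta\le\left(\frac{1.21}{0.2P-1.21}+\frac{1.21}{0.14P-1.21}\right)\xi+\theta(1/3)-\delta(P/5).\tag{14}$$

Next take $g=1$, so that $a=3$, $b=2$ and $\sigma^2=2P$. With Proposition 2(b), (6) gives

$$\eta\le\frac{2\xi}{P-2}+2\delta(P/5)-\theta(1)-\delta(2P).\tag{15}$$

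Add twice (14) to (15). The terms $\delta(P/5)$ cancel. By Lemma 2, $2\theta(1/3)-\theta(1)\le0$ and $\delta(2P)\ge\kappa^2/(6P^2)$. The coefficient of $\xi$, multiplied by $P$, decreases in $P$ and is below $51$ at $P=20$. Hence

$$3\eta\le\frac{51\xi}P-\frac{\kappa^2}{6P^2}.$$

Since $|\kappa|/4-\kappa^2/18\le9/32$, we obtain

$$R-\epsilon_n\le\frac12\log\left(\tfrac12+P\right)+\frac{17\xi}P+\frac9{32P^2}.\tag{16}$$

Insert the bound on $\xi$ from Lemma 1, let $\epsilon_n\to0$, and solve for $2R$. This gives (12). For $P_r=P$, combine (12) with (2) and $\log(1+P)-\log(\frac12+P)\le1/(2P)$ to obtain (13). ∎

*Remark 2:* By (2), the downlink bound $\log(1+P_r)$ is achieved when $P_r\le P-\frac12$. By (12), for $P\ge20$ it is not achieved when $P_r>P-\frac12+0.6/P$. The relay power at which the downlink ceases to be the only limitation is thus located to within $0.6/P$.

*Remark 3:* The last two terms of (16) bound the two benefits of interaction. Forwarding noise at rate $\xi$ is worth $O(\xi/P)$, and correlating the inputs is worth $O(1/P^2)$.

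The next theorem requires no assumption on the SNR.

*Theorem 2:* For every $P>0$ there is an $\varepsilon>0$ such that, whenever $|P_r-P|<\varepsilon$, the exchange capacity of the TRC with unrestricted encoders is strictly below the cut-set bound (1).

*Proof:* We first choose the auxiliary receivers. The function $f(a)=\rho(a,a)$ satisfies

$$f(1)=C(P),\qquad f'(1)=-\frac{P^2}{(1+P)(1+2P)}<0.$$

Fix $a>1$ with $f(a)<C(P)$ and $a^2<1+P$. Then fix $v>1$ so close to $1$ that $a^2v\le P+v$ and $\rho(a,\sigma)<C(P)$ for $\sigma=a\sqrt v$. Note that $\sigma>b$.

It suffices to show that there is no sequence of codes with $\epsilon_n\to0$, $R\to C(P)$ and relay powers tending to $P$. Suppose there is one. Lemma 1 gives $\xi\to0$. The left side of (5) is at least $R-\epsilon_n$, so $p_1\to P$ and $\Delta_{1+P}(Y-X_2|W_2)\to0$.

Apply Lemma 3 with $J=W_2$, unit coefficient, and $G'=X_1+\tilde Z+\sqrt{v-1}\,N$. Together with F4 and Lemma 1, this gives

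$$\delta_1(v)\le\Delta_{1+P}(Y-X_2|W_2)+\frac\xi{v-1}\to0.$$

The same conclusions hold with the users exchanged. Thus $u\to0$, and $\kappa\to0$ by Lemma 2, so that $\Lambda\to0$. Proposition 2(c) gives $\Delta_V\to0$. Now (6) yields $C(P)\le\rho(a,\sigma)$, a contradiction. ∎

## V. NETWORKS WITH SEVERAL CLUSTERS

With several pairs, feedback can correlate the signals of different pairs before any of them is decoded. We show that this is useful, and we bound the gain.

### A. Upper Bound

*Proposition 3:* For all $L\ge1$, $K\ge2$, $P$ and $P_r$,

$$C_{sym}^{L,K}\le\frac K{K-1}\log\left(1+K\sqrt{LP\left(\frac L{L+1}\right)^{L+1}}\right).$$

*Proof:* Let $M_{ji}=(W_{ji},Z_{ji})$, let $M_j$ collect these variables in cluster $j$, and let $M$ collect all of them. The $M_{ji}$ are independent, and $X_{ji,t}$ is a function of $(M_{ji},Y^{t-1})$. Define $s\ge1$ by

$$n\log s=I(M;Y)=h(Y)-h(Z).$$

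Each user can decode from $(M_{ji},Y)$. Fano's inequality therefore gives, for every $i$,

$$I(M_j;Y)\ge I(M_{ji};Y)+n(K-1)R-o(n).$$

Independence gives $\sum_jI(M_j;Y)\le I(M;Y)$. Averaging over $i$, we obtain

$$L(K-1)R\le\log s-\frac1{nK}\sum_{j,i}I(M_{ji};Y)+o(1).\tag{17}$$

Given $Y^{t-1}$, the output $Y_t$ has a smooth positive density. Write $Y_t=\phi_t(G_t)$, where $\phi_t$ is increasing and depends on $Y^{t-1}$, and $G_t$ is standard Gaussian and independent of $Y^{t-1}$. For any real $\alpha$,

$$I(M_{ji};Y_t|Y^{t-1})=h(G_t)-h(G_t|M_{ji},Y^{t-1})\ge-\tfrac12\log E(G_t-\alpha X_{ji,t})^2.$$

Let $m$ be the average of $E[G_tX_{ji,t}]$ over times and users, and put $x=m^2/P\le1$. Taking $\alpha=m/P$ and using Jensen's inequality, we get

$$\frac1{nK}\sum_{j,i}I(M_{ji};Y)\ge-\frac L2\log(1-x).\tag{18}$$

On the other hand, Gaussian integration by parts and Jensen's inequality give

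$$\frac1n\sum_tE[G_tY_t]=\frac1n\sum_tE\phi_t'(G_t)\ge\exp\left(\frac1n\sum_tE\log\phi_t'(G_t)\right)=s.$$

The last equality is the change-of-variables formula for entropy. Since $E[G_tZ_t]\le1$, it follows that $s\le1+KLm\le1+KL\sqrt{Px}$. By (17) and (18),

$$L(K-1)R\le\log\left(1+KL\sqrt{Px(1-x)^L}\right)+o(1).$$

The right side is largest at $x=1/(L+1)$, which gives the claim. ∎

### B. Interactive Amplify-and-forward Relaying

Let $K=2$. Combine the channel uses in pairs into complex uses, normalized to unit noise variance. Number the user pairs $j=0,\dots,L-1$, and let $\omega$ be a primitive $L$th root of unity. Each user has a zero-mean codebook of power $q$, and one code symbol $A_{ji}$ per user is conveyed in $L$ rounds. Interleaving several symbols removes the effect of the relay delay.

Suppose first that the users observe the relay outputs $Y_0,\dots,Y_{L-1}$ of these rounds without further noise. In round $k$, user $(j,i)$ transmits

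$$X_{ji,k}=\omega^{kj}\left(A_{ji}-\frac1{2L}\sum_{m<k}\omega^{-mj}Y_m\right).$$

Since $\sum_j\omega^{(k-m)j}=0$ for $m<k$, the subtracted terms cancel at the relay, and

$$Y_k=\sum_j\omega^{kj}(A_{j1}+A_{j2})+Z_k.$$

The subtraction nevertheless saves power. The outputs $Y_m$ are uncorrelated with variance $2Lq+1$, and $\omega^{-mj}Y_m$ has covariance $q$ with $A_{ji}$. Hence

$$E|X_{ji,k}|^2=q\left(1-\frac k{2L}\right)+\frac k{4L^2}.$$

Averaging over $k$, the power constraint is met when

$$Lq=\alpha_L\left(LP-\frac{L-1}{8L}\right),\qquad\alpha_L\triangleq\frac{4L}{3L+1}.$$

After the last round, user $(j,1)$ computes $\frac1L\sum_k\omega^{-kj}Y_k-A_{j1}$. This equals $A_{j2}$ plus Gaussian noise of variance $1/L$. User $(j,2)$ acts symmetrically. Each of the $2L$ users thus conveys $\log(1+Lq)$ nats in $2L$ real channel uses.

In the actual channel the relay amplifies and forwards. After rescaling, each user sees $Y_k$ in independent Gaussian noise of variance $\zeta=O((1+LP)/P_r)$. These noises enter the inputs and the final estimates linearly, with coefficients that depend only on $L$. They change the transmit powers and the final noise variance by $O(\zeta)$. We have proved the following.

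*Proposition 4:* Fix $L$ and let $LP\ge\frac12$. As $P_r/P\to\infty$, uniformly in $P$,

$$C_{sym}^{L,2}\ge\log\left(1+\alpha_L\left(LP-\frac{L-1}{8L}\right)\right)-o(1).$$

*Theorem 3:* Consider $L\ge2$ pairs with unrestricted encoders. If $LP>\frac12$ and $P_r$ is large enough, the exchange capacity strictly exceeds the restricted-encoder bound (1). As $P\to\infty$ and $P_r/P\to\infty$,

$$\log\alpha_L-o(1)\le C_{sym}^{L,2}-\log(LP)\le\log\beta_L+o(1),$$

where $\beta_L\triangleq4\left(\frac L{L+1}\right)^{L+1}$. The two sides differ in the limit by at most $\log(3/e)$ nats, which is less than $1/7$ bit, for every $L$.

*Proof:* For $L\ge2$, the inequality $\alpha_L(LP-\frac{L-1}{8L})>LP$ is equivalent to $LP>\frac12$. The first claim therefore follows from Proposition 4, and the displayed bounds follow from Propositions 3 and 4. It remains to bound

$$\frac{\beta_L}{\alpha_L}=3\left(1-\frac2{3(L+1)}\right)\left(\frac L{L+1}\right)^L\le3\exp\left(-1+\frac1{2L}-\frac2{3(L+1)}\right).$$

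The right side is at most $3/e$ for $L\ge3$. For $L=2$ the ratio is $28/27<3/e$. ∎

## VI. CONCLUSION

We have studied the Gaussian mRC without the restriction to non-adaptive encoders. For one pair of users with equal SNRs on all links, the cut-set bound is never the capacity, and lattice coding is optimal up to $O(1/P^2)$ among all interactive codes. For several pairs and a strong relay, interaction gives a strict gain, and the high-SNR exchange capacity is determined to within $1/7$ bit.

The exact capacity remains open in both settings. Theorem 1 improves on the cut-set bound only when the relay power is close to the user power, since a stronger relay can afford to forward its noise. With several pairs, neither the exact high-SNR gain between $\alpha_L$ and $\beta_L$ nor the gain with a weak relay is determined here.
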